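\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\def\R{\mathbb R}
\def\T{\mathcal T}
\DeclareMathOperator{\Cr}{cr}
\DeclareMathOperator{\Rop}{Rop}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{Total Curvature and Ropelength of Knot Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buck and Simon bounded the crossing number of a knot in terms of ropelength and total curvature, both measured on the same curve. We prove a bound in which the two are minimized separately. If a knot type has bridge number $b$, so least total curvature $2\pi b$, and can be tied with length $L$ of rope of radius $R$, then
\begin{center}
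crossing number $\leq C\,\frac{L}{R}\;b^2$\;,
\end{center}
where $C$ is a universal constant.

The inequality remains true when $b$ is replaced by the width of a sweepout by spheres, and $L/R$ by the number of tetrahedra in any triangulation of the 3-sphere that contains the knot. In that form it is sharp up to the constant.

For knots of bounded bridge number, and for all arborescent knots, we conclude that ropelength, crossing number, and triangulation complexity agree up to constant factors.
\end{abstract}

\maketitle

\section{Introduction}

A knot tied with length $L$ of unit-radius rope has crossing number at most a constant times $L^{4/3}$ \cite{BS99}, and there are torus knots that attain this power \cite{Buck,CKS}. Which knots can use rope so efficiently? Buck and Simon \cite{BS07} found a geometric restriction: a smooth knot $K$ with ropelength $E_L(K)$ and total curvature $\kappa(K)$ has average crossing number
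\begin{equation}\label{BS}
\operatorname{acn}(K)<4\,E_L(K)\,\kappa(K)\;.
\end{equation}
The infimum of total curvature over a knot type is $2\pi$ times the bridge number \cite{Milnor}. So one expects that, for knot types of bounded bridge number, crossing number grows at most linearly with ropelength. This does not follow from (\ref{BS}), since the curves of small total curvature need not be the curves of small ropelength. Nor can it be proved by estimating the average crossing number of a given thick curve.

\begin{example}[A densely packed unknot]
Fill a cube of side $m$ with horizontal layers of rope. Let the rope run back and forth in each layer, and turn the direction of the runs through a right angle from one layer to the next. Join the layers in order, and close up outside the cube. The curve can be tilted to have one local maximum, so it is unknotted. Its ropelength is of order $m^3$, and its average crossing number is of order $m^4$.
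\end{example}

In this paper we prove the expected linear bound, by using the thick curve to build an entirely different diagram. The method applies under a hypothesis weaker than bounded bridge number.

\begin{defn}
Let $K$ be a smooth knot or link, of type $[K]$. Its {\em ropelength} $E_L(K)$ is its length divided by the supremum of the radii of its embedded normal tubes. Let $\Rop[K]$ be the infimum of $E_L$ over $[K]$. We write $\Cr[K]$ for the crossing number, $b[K]$ for the bridge number, and $t[K]$ for the least number of tetrahedra in a simplicial triangulation of $S^3$ whose 1-skeleton contains a link of type $[K]$.
\end{defn}

\begin{defn}
A {\em sweepout} is a Morse function $h:S^3\to\R$ whose regular levels are disjoint unions of 2-spheres. For $K$ in general position, take the largest number of points of $K$ on one component of a level. The {\em width} $w[K]$ is the minimum of this number over all sweepouts.
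\end{defn}

This is a Morse-theoretic variant of spherewidth \cite{LdM,MPSS}. The ordinary height function is a sweepout, so $w[K]$ is at most the trunk of $K$ \cite{Ozawa}, and $2\leq w[K]\leq 2b[K]$. Every arborescent (Conway algebraic) knot has $w[K]\leq 8$. To see this, grow a sphere with four punctures around each crossing. At each tangle sum, merge two such spheres and then sweep across the two connecting strands.

\begin{theorem}\label{Main}
There is a constant $C$ such that, for every knot or link $K$,
$$\Cr[K]\leq C\,\Rop[K]\;w[K]^2\;.$$
In particular, if $K$ and $K'$ are any two smooth knots of the same type, then $\Cr[K]\leq C\,E_L(K)\,\kappa(K')^2$.
\end{theorem}

Thus if crossing number grows faster than ropelength in some family of knots, then the total curvatures are unbounded however the knots are redrawn. We deduce Theorem \ref{Main} from a statement that does not involve thickness.

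\begin{theorem}\label{Tri}
There is a constant $C$ such that, for every knot or link $K$,
$$\Cr[K]\leq C\;t[K]\;w[K]^2\;.$$
\end{theorem}

Theorem \ref{Tri} is sharp up to the constant; see Section \ref{Sharp}. Its proof also gives inequalities in the other direction.

\begin{cor}\label{Equiv}
For each $w$ there is a constant $C_w$ such that, for every nontrivial knot of width at most $w$, the ratio of any two of
$$\Cr[K],\qquad \Rop[K],\qquad t[K]$$
is at most $C_w$. This applies to knots of bounded bridge number, to knots of bounded braid index, and to all arborescent knots.
\end{cor}

Diao proved that ropelength is bounded below linearly by braid index \cite{Diao20}, and by crossing number for alternating knots \cite{Diao24}. In general it lies between constant multiples of $\Cr^{3/4}$ \cite{BS99} and $\Cr\,\ln^5\Cr$ \cite{DEPZ}; see \cite{Klotz} for a recent account. As far as we know, a linear lower bound was not available even for all 3-bridge knots.

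King \cite{King} showed that a link in a triangulation with $t$ tetrahedra has crossing number less than $2^{810t^2}$, and that no subexponential bound holds without further hypotheses. The results closest to Theorem \ref{Tri} are those of Lackenby and Purcell. They determine the triangulation complexity of fibred hyperbolic 3-manifolds up to a factor depending on the genus \cite{LP1}, and that of elliptic and sol manifolds up to a universal factor \cite{LP2}. By way of double branched covers, their result on lens spaces gives Theorem \ref{Tri} for 2-bridge knots.

Our proof uses Gabai's thin position \cite{Gabai}, applied to a 1-skeleton as in Thompson's work \cite{Thompson}, to cut $S^3$ along spheres that meet $K$ in few points. The spheres may be extremely complicated. However, as in Kneser's finiteness argument and Lackenby's use of parallelity bundles \cite{Lackenby}, they run parallel to one another except in $O(t)$ places. The difficulty is that a long parallel stretch might hide a great deal of twisting. We get around this by choosing a minimum spanning tree on each sphere, using a single ordering of the edges for all the spheres at once. These trees turn out to be compatible across every parallel stretch.

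\section{Lemmas on tangles}\label{Lemmas}

The four lemmas in this section show how to draw certain simple tangles, and how to cut other tangles into simple ones. All objects are piecewise smooth. We fix an integer $n\geq 2$.

A {\em region} is a compact connected 3-manifold $W\subset S^3$ bounded by one or more spheres. Since $H_1(W;\mathbb Z/2)=0$, every properly embedded surface separates $W$. In particular, $W$ contains no properly embedded M\"obius band.

A {\em marked sphere} is a sphere that meets $K$ transversely in at most $n$ points, together with a simple closed curve on it, the {\em marking}, that passes through all of those points. A {\em marked tangle} is a pair $(W,K\cap W)$, where $W$ is a region whose boundary spheres are marked. Only the homeomorphism type of a marked tangle will matter.

\begin{defn}
A {\em rod} in a region $W$ is a cylinder $D^2\times I$ meeting $\partial W$ exactly in its two {\em ends} $D^2\times\partial I$. The lines $\{x\}\times I$, for $x\in\partial D^2$, are its {\em rulings}. Given disjoint rods, a {\em sheet} is a disk in $W$ whose interior misses the rods and $\partial W$, and whose boundary consists alternately of $k$ rulings and $k$ {\em arcs} in $\partial W$. For $k=1,2,3,4$ we call it a bigon, rectangle, hexagon, or octagon.

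A {\em block} is a region, each of whose boundary spheres meets $K$ in at most $n$ points, with finitely many disjoint rods and disjoint sheets such that:
\begin{enumerate}
\item[(B1)] The rods and sheets cut the rest of $W$ into balls, called {\em chambers}.
\item[(B2)] On each sphere of $\partial W$, the graph with rod ends as vertices and arcs of sheets as edges is nonempty and connected.
\item[(B3)] $K\cap W$ is a union of rulings, disjoint from the sheets.
\end{enumerate}
\end{defn}

By (B2), a chamber meets $\partial W$ in disks, so the rest of its boundary is connected. It follows that {\em the union of the rods and sheets of a block is connected}.

A {\em tree system} $\sigma$ is a choice of spanning tree in each of the graphs in (B2). The rod ends on one sphere, together with thin strips along the edges of its tree, form a disk. The boundary of that disk is a marking. So $\sigma$ makes the block into a marked tangle $(W,\sigma)$.

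A block with one rod and no sheets is a {\em product}. It is a copy of $S^2\times I$ in which $K$ is vertical, and the side of the rod is an annulus joining the two markings. We call a marked tangle {\em elementary} if it is either
\begin{itemize}
\item a block with a tree system, whose sheets have between one and four arcs in all, or
\item a ball that meets $K$ in one unknotted arc or not at all.
\end{itemize}
In an elementary block, every rod end meets an arc. So there are at most four rods and at most four boundary spheres, and $K\cap W$ has at most $2n$ components.

The strands in an elementary tangle may be numerous, but they travel together in a few flat ribbons. This is the source of the square in our theorems.

\begin{lemma}[Drawing an elementary tangle]\label{draw}
There is a constant $C_0$, independent of $n$, with the following property. Each elementary tangle contains a connected planar surface $P$, bounded by the markings, such that $K\cap W$ is isotopic, with endpoints fixed, to a diagram on $P$ with at most $C_0n^2$ crossings. For a product, no crossings are needed.
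\end{lemma}

\begin{proof}
For a product, take the side of the rod. For a ball with at most one unknotted arc, take a disk.

In an elementary block, the sheets cut the sides of the rods into at most four strips. Narrow these slightly to get disjoint ribbons. The ribbons contain $K\cap W$ as parallel lines, and their ends lie along the markings. A neighborhood of the rods and sheets is determined by finitely many choices: which sheets are attached to which rods, in what cyclic order and direction. By (B2) and (B1), we recover $W$ from this neighborhood by attaching disks to complete $\partial W$ and then filling in balls. So, up to homeomorphism, there are finitely many models for $W$ with its markings and ribbons, and the list does not depend on $n$.

In each model, identify $W$ with the complement of round balls centered on the equatorial sphere of $S^3$, with the markings on that sphere. Let $P$ be the part of the equatorial sphere in $W$. Keeping their ends fixed, isotope the ribbons to lie flat in $P$ except at finitely many crossings and half-twists. Each of these contributes at most $(2n)^2$ crossings of $K$.
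\end{proof}

\begin{defn}
The {\em cost} of a marked tangle is the least $m$ such that it can be cut, along disjoint marked spheres, into $m$ elementary tangles and any number of products. If there is no such $m$, the cost is infinite.
\end{defn}

Cost is subadditive under cutting along marked spheres.

\begin{lemma}[Changing trees]\label{exchange}
If $\sigma$ and $\sigma'$ are tree systems for a block $W$, then
$$\cost(W,\sigma)\leq\cost(W,\sigma')+|\sigma\setminus\sigma'|\;,$$
where $|\sigma\setminus\sigma'|$ is the number of edges of $\sigma$ not in $\sigma'$.
\end{lemma}

\begin{proof}
We can pass from $\sigma$ to $\sigma'$ through tree systems by $|\sigma\setminus\sigma'|$ exchanges of one edge for another. Consider one exchange, of $e$ for $f$, on a sphere $S$. Removing $e$ splits the tree in two. Thicken the two parts to disks $D_1,D_2$, as in the definition of the marking. Both $e$ and $f$ join $D_1$ to $D_2$.

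Take a collar $S\times I$ in which $K$ is vertical. With rods $D_1\times I$, $D_2\times I$ and sheets $e\times I$, $f\times I$, it is a block with four arcs. Choose the tree $e$ at one end and $f$ at the other. This elementary tangle converts one marking into the other.
\end{proof}

The next lemma says that rectangles cost nothing, however many there are, provided the trees are well chosen. The {\em rectangle graph} of a block has a vertex for each rod and an edge for each rectangle. A tree system $\sigma$ is {\em coherent} if the rectangles that have at least one arc in $\sigma$ form a forest in the rectangle graph.

\begin{lemma}[Removing rectangles]\label{rectangles}
Let $W$ be a block with a coherent tree system $\sigma$, and suppose the sheets that are not rectangles have $a$ arcs in all. Then the same region has a block structure $W^*$ whose sheets are just those sheets, and whose rods are thickened trees of old rods and rectangles. For every tree system $\sigma^*$ of $W^*$,
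$$\cost(W,\sigma)\leq\cost(W^*,\sigma^*)+a\;.$$
In particular, if $a=0$, then $\cost(W,\sigma)=0$.
\end{lemma}

\begin{proof}
Extend the forest given by coherence to a maximal forest $\Phi$ in the rectangle graph, containing every vertex. For each component of $\Phi$, the union of its rods and its slightly thickened rectangles is again a rod. The rulings occupied by $K$ and by the other sheets are rulings of the new rods. The chambers are unchanged, and the boundary graphs are changed by contracting the forest $\partial\Phi$ formed by the arcs of $\Phi$. So we still have a block.

Since $\Phi$ is maximal, each remaining rectangle has both rulings on the same new rod. Together with a strip across that rod, it forms a properly embedded annulus or M\"obius band. This must be a separating annulus. Hence the two arcs of the rectangle are loops in the boundary graphs, and its two sides face different chambers. Deleting the rectangle therefore preserves (B2), and it preserves (B1) because it unites two balls along a disk. Delete the remaining rectangles one at a time to obtain $W^*$.

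Given $\sigma^*$, the union $\sigma'=\sigma^*\cup\partial\Phi$ is a tree system for the original block, with the same markings as $\sigma^*$. Every edge of $\sigma$ that belongs to a rectangle lies in $\partial\Phi$. So $|\sigma\setminus\sigma'|\leq a$, and Lemma \ref{exchange} applies. If $a=0$, then $W^*$ has no sheets, so it has one rod and is a product.
\end{proof}

\subsection{Capping off levels}\label{capping}
We shall use the following construction twice. Suppose a 2-complex cuts $S^3$, or a region, into balls. A level of a sweepout, transverse to the complex and missing its edges in the boundary of the region, meets each face in arcs and closed curves. Discard the closed curves. The arcs form a graph in the level.

The graphs from finitely many levels trace disjoint simple closed curves on the boundary of each ball. Span these curves by disjoint disks in the ball, which near their boundaries lie in the levels. Each component of each graph now lies in a closed surface. That surface is a sphere, since it is obtained by attaching disks to a connected subsurface of a level sphere. We say that these disjoint spheres are obtained by {\em capping off} the levels. Each carries a connected graph, and they cut the balls into balls.

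Suppose one of the resulting regions is a block, with rods along pieces of edges and with pieces of faces as sheets. Two rods joined by an arc of a sheet leave the level of that arc on the same side. By connectedness, {\em all the rods of the block lie between the same two consecutive levels}. The interiors of the sheets need not stay between those levels.

\begin{lemma}[Blocks with only maxima]\label{maxima}
Let $h$ be a sweepout with no critical value in $[c,c']$. Let $W$ be a block with $g\geq1$ sheets, all hexagons. Suppose that
\begin{enumerate}
\item near its graph, each sphere of $\partial W$ lies in level $c$ or level $c'$;
\item each rod is a thin neighborhood of a core arc, which either rises monotonically from $c$ to $c'$, or has both ends on level $c$ and one critical point, a maximum below $c'$;
\item $K\cap W$ has at most $n$ endpoints on level $c$.
\end{enumerate}
Then $W$ has a tree system of cost at most $13g$.
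\end{lemma}

\begin{proof}
Regard the sheets as attached to the cores. Near each maximum of a core, swing the sheets around the core so that they all hang downward. The point is then a strict local maximum on each adjacent sheet. Put the sheets in general position with respect to $h$. The rulings of $K$ are carried along by these isotopies, and we take the rods as thin as necessary.

A regular level in $(c,c')$ meets each sheet in closed curves and in arcs, and the arcs pair off the points of the level on the boundary of the sheet. Near $c$ and $c'$, the pairing is the one given by the arcs in $\partial W$. As the level rises, the pairing changes only at a maximum of a core, or at a saddle where two different arcs meet. Choose levels just below and just above each change, and cap them off. By (2) and (3), each resulting sphere meets $K$ in at most $n$ points. The spheres cut $W$ into blocks.

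Two corresponding arcs on consecutive chosen levels cut a rectangle from their sheet. The four arcs around a saddle cut out an octagon, and the arc just below a maximum cuts off a bigon. So the smaller blocks are of three kinds:
\begin{enumerate}
\item[(a)] all rods are monotone and all sheets are rectangles;
\item[(b)] all rods are monotone, one sheet is an octagon, and the rest are rectangles;
\item[(c)] there is one rod, containing a maximum, and all sheets are bigons.
\end{enumerate}

Assign the number $k-2$ to a sheet with $k$ arcs. The sum of these numbers does not change when a sheet is cut along an arc with endpoints on rulings. So if there are $x$ octagons and $y$ bigons, then $2x-y=g$. The hexagons have $3g$ rulings, so $y\leq3g$ and $x\leq2g$. Thus there are at most $2g$ blocks of kind (b), and at most $3g$ of kind (c).

Choose trees from the bottom up, starting with any trees on level $c$. In a block of kind (a) or (b), each rectangle has a lower and an upper arc, and the rectangle graph embeds in both the lower and the upper boundary graphs. The rectangles whose lower arcs lie in the trees already chosen form a forest. Their upper arcs therefore form a forest, which we extend to spanning trees of the upper graphs. Every rectangle with an arc in a tree now has its upper arc in a tree, so the system is coherent. By Lemma \ref{rectangles}, a block of kind (a) costs $0$, and a block of kind (b) costs at most $1+4$.

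In a block of kind (c), the tree is the arc of one bigon. Any other bigon combines with this one and a strip across the rod to form a separating disk. So the other bigons can be deleted one at a time, as in Lemma \ref{rectangles}, and the marked tangle is elementary.

The total cost is at most $5\cdot2g+3g=13g$.
\end{proof}

\section{Proof of Theorem \ref{Tri}}

Let $\T$ be a triangulation of $S^3$ with $t$ tetrahedra, and with $K$ in its 1-skeleton $\T^1$. It has $2t$ triangles. It has at most $t$ vertices, since each vertex lies in at least four tetrahedra. Let $h$ be a sweepout realizing $w[K]$, and put $n=w[K]+2$. We shall prove the following.

\begin{prop}\label{decomposition}
After an isotopy of $K$, there are disjoint marked spheres that cut $S^3$ into at most $33t$ elementary tangles and some products.
\end{prop}

The theorem follows at once. The pieces are adjacent in the pattern of a tree, because every sphere separates $S^3$. So the planar surfaces of Lemma \ref{draw} fit together to form a 2-sphere, which is standard by Alexander's theorem. On it we have a diagram of $K$ with at most
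$$33\,C_0\,t\,n^2\leq132\,C_0\,t\,w[K]^2$$
crossings.

\subsection{Put the edges in thin position}
We keep $h$ fixed and move $\T$ by ambient isotopy. An {\em event} is a maximum or minimum of $h$ in the interior of an edge, a vertex of $\T$, or a critical point of $h$ in $S^3$. We call the last two kinds {\em neutral}, and reserve the words maximum, minimum, and extremum for the first kind. A position of $\T^1$ is {\em admissible} if
\begin{itemize}
\item $\T^1$ misses the critical points of $h$, the function $h$ is Morse on each edge, and the events have distinct heights;
\item at each vertex, all edges leave upward;
\item each component of each level meets $K$ in at most $n$ points.
\end{itemize}
Such positions exist. Start with the vertices at generic heights, insert a small zigzag in $K$ at each of its vertices, and bend the other edges upward near their ends. This adds at most two points of $K$ to any level.

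Give maxima rank $0$, neutral events rank $1$, and minima rank $2$. An {\em inversion} is a pair of events in which the lower one has the larger rank. Moving a maximum down, or a minimum up, creates no inversions. Choose an admissible position with the fewest extrema and, subject to that, the fewest inversions.

Now keep $\T^1$ fixed and adjust the triangles. Swing them around each edge near each extremum, so that the point becomes a strict local extremum on every adjacent triangle. On a small sphere about a vertex, the triangles trace a graph whose vertices are in the upper hemisphere. Push the whole graph into that hemisphere, keeping its vertices fixed, and cone the result to the vertex. A level just above the vertex then cuts a small corner from each adjacent triangle. Finally, put the triangles in general position with respect to $h$.

\subsection{Find normal levels}
Call a regular level {\em normal} if none of its arcs in a triangle has both ends on the same edge. Closed curves are allowed.

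If a regular level is not normal, an innermost such arc cuts off a disk whose boundary consists of that arc and an interval $J$ of the edge, where the interior of $J$ misses the level. We call $J$ an {\em upper} or a {\em lower interval}, according as it lies above or below the level. The interior of the disk may cross the level, but it misses $\T^1$. So we can isotope $J$ across the disk to the level arc, keeping the rest of $\T^1$ fixed.

\begin{lemma}[Normal levels]\label{normal}
The levels just below and just above each neutral event are normal. If two consecutive events are a maximum and a minimum, in either order, there is a normal level between them.
\end{lemma}

\begin{proof}
Each move below replaces an interval by an almost level arc. No move increases the number of points of $K$ on a component of a level, so the position stays admissible.

Suppose a level has an upper interval $J$. Replace $J$ by an arc with one maximum, just above the level. By minimality, $J$ had only one extremum, and this maximum has not moved past any event of positive rank. So {\em if a level has an upper interval, the first event above it is a maximum}. In the same way, {\em if a level has a lower interval, the first event below it is a minimum}.

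It follows that every regular level with a maximum next below it and a minimum next above it is normal. It also follows that there is no upper interval just below a neutral event, and no lower interval just above it. But these two levels have corresponding arcs, apart from the corner arcs at a vertex. So both are normal.

Now consider a minimum followed by a maximum. There is a lower interval just above the minimum, and an upper interval just below the maximum. Between them, the pairing of endpoints changes only at saddles of the triangles. If no level is normal, one of two things must happen.

The first possibility is that some level has both an upper interval $J_+$ and a lower interval $J_-$. If they are disjoint, so are their level arcs. We replace $J_+$ so as to leave one maximum just below the level, and $J_-$ so as to leave one minimum just above it. This either removes extrema, or keeps their number and removes an inversion. If they share an endpoint, we replace $J_-\cup J_+$ by the union of the two level arcs, and tilt it to be monotone. This removes at least two extrema.

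The second possibility is that a single saddle destroys a lower interval $J_-$ and creates an upper interval $J_+$. The saddle changes the pairing of four endpoints, so $J_-$ and $J_+$ share exactly one endpoint. In the critical level, two of the four rays from the saddle form an arc in the triangle that joins the ends of $J_-\cup J_+$. Isotope $J_-\cup J_+$ across the triangle to this arc, and tilt it to be monotone. Again we remove at least two extrema.

Both possibilities contradict minimality.
\end{proof}

\subsection{Cut $S^3$ into blocks}
Choose the levels provided by Lemma \ref{normal}. Between consecutive chosen levels there is either a single neutral event, or only maxima, or only minima, or no event. Cap off all the chosen levels in the tetrahedra, as in Section \ref{capping}. The graph on each resulting sphere lies in one component of a level, so the sphere meets $K$ in at most $n$ points.

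The level just above a vertex contributes a small sphere around that vertex. The ball it bounds meets $K$ in an unknotted arc or not at all, so it is elementary with any marking.

Outside these balls, thicken the edges to thin tubes, and push $K$ to lines along the sides of the tubes, missing the triangles. All the other regions are now blocks. Their rods are the pieces of the tubes, and their sheets are the pieces of the triangles.

In a triangle, each arc cuts off a corner, and each corner is cut off by at least one arc. So, outside the vertex balls, the triangle is divided into one hexagon and some rectangles. The blocks therefore contain exactly $2t$ hexagons in all. We have no bound on the number of rectangles or of blocks.

\subsection{Choose the trees}
Order all the arcs as follows. List the corners of the triangles in any order. For each corner in turn, list the arcs that cut it off, from the nearest to the farthest. On each sphere, take the minimum spanning tree for this order \cite{Kruskal}: go through the arcs in order, and keep an arc unless it closes a cycle with those already kept. The last arc of any cycle is never kept.

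We claim that {\em these trees form a coherent system for every block}.

The two arcs of a rectangle are consecutive in the order. Two rectangles of the same block have no arc in common, since the two sides of a sphere lie in different regions. So, of any two rectangles in a block, one has both of its arcs later than both arcs of the other.

Now take a cycle in the rectangle graph of a block. Its rectangles, joined by strips across the rods, form a properly embedded surface. This is an annulus, since it cannot be a M\"obius band. Each boundary circle of the annulus gives a cycle in a boundary graph, using one arc from each of the rectangles. The last rectangle supplies the last arc of both cycles, so neither of its arcs is in a tree. Thus every cycle of the rectangle graph includes a rectangle with no arc in the tree system, and the claim is proved.

\subsection{Add up the costs}
Let $W$ be one of the blocks, with the tree system just chosen. Suppose its rods lie between the consecutive levels $c<c'$, and it has $g$ hexagons. If $g=0$, its cost is $0$ by Lemma \ref{rectangles}.

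Suppose $g\geq1$. The boundary of a sheet passes between the two levels an even number of times, so some rod along a hexagon is not monotone. Hence the events between $c$ and $c'$ are all maxima or all minima. Replacing $h$ by $-h$ for this block if necessary, we assume they are maxima. The rods and arcs of $W$ form a connected subset of $h^{-1}[c,c']$, so they lie in one component $S^2\times[c,c']$ of that set. Therefore $K\cap W$ has at most $n$ endpoints on level $c$.

Form the block $W^*$ of Lemma \ref{rectangles}, with $a=3g$. Each of its rods is a thickened copy of $(\text{tree})\times I$, and has level ends. Shrink it to a thin neighborhood of one of the old cores, by an isotopy of $W$ that slides each end within itself. The hexagons are stretched, and their arcs remain level. Now $W^*$ satisfies the hypotheses of Lemma \ref{maxima}. So $W$ has cost at most $13g+3g=16g$.

Summing over the blocks and the vertex balls gives at most $16\cdot2t+t=33t$. This proves Proposition \ref{decomposition}, and with it Theorem \ref{Tri}. \qed

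\section{Ropelength}

To pass from rope to tetrahedra, we use a theorem of Diao, Ernst, and Janse van Rensburg \cite{DEJ}: a link of ropelength $L$ is isotopic to a link in the cubic lattice with at most a universal constant times $L$ unit edges. The next lemma is the usual octree construction from mesh generation (compare \cite{BEG}).

\begin{lemma}[Packing and tetrahedra]\label{octree}
If $K$ is a non-split lattice link with $N$ edges, then $t[K]\leq C_1N$, where $C_1$ is a universal constant.
\end{lemma}

\begin{proof}
Each coordinate projection of $K$ to a line is connected, so $K$ lies in a lattice cube of side $2^m<2N$. For a cube $Q$, let $\lambda Q$ be the concentric cube $\lambda$ times as large. Starting from the big cube, divide a cube $Q$ into eight whenever its side exceeds $1$ and $3Q$ meets $K$.

Suppose $Q$ has side $s$ and is divided. If $K$ is not contained in $5Q$, then, being non-split, it meets the boundary of $\lambda Q$ for all $3<\lambda<5$. So $5Q$ contains at least length $s$ of $K$. A point lies in $5Q$ for at most $216$ of the cubes $Q$ of side $s$. Hence at most $216(N/s+1)$ cubes of side $s$ are divided. Summing over $s$, we end with $O(N)$ cubes. Those that meet $K$ are unit cubes.

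If two final cubes touch, their sides differ by a factor of at most $2$. Otherwise, if $Q$ is the larger one and $Q'$ is the parent of the smaller, we would have $3Q'\subset3Q$, and $Q$ would have been divided. So the cubes give a cell decomposition in which each cube has a bounded number of cells in its boundary, and $K$ is a subcomplex. Subdivide barycentrically, and cone the outer boundary to infinity.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}
For a non-split link, \cite{DEJ} and Lemma \ref{octree} give $t[K]=O(\Rop[K])$, and we apply Theorem \ref{Tri}. In general, $K$ is a split union of non-split sublinks $K_j$. We have $\Cr[K]\leq\sum\Cr[K_j]$, $w[K_j]\leq w[K]$, and $\sum\Rop[K_j]\leq\Rop[K]$, so the inequality for $K$ follows. The last assertion holds because $w[K]\leq2b[K]\leq\kappa(K')/\pi$ \cite{Milnor}. \qed

\subsection{Proof of Corollary \ref{Equiv}}
We have shown that $\Cr[K]=O(w^2t[K])$ and $t[K]=O(\Rop[K])$. For nontrivial knots, $t[K]=O(\Cr[K])$ by \cite[Theorem 8.1]{HL}. It remains to bound $\Rop[K]$ by a multiple of $t=t[K]$, for fixed $n=w+2$.

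Apply Proposition \ref{decomposition}, and absorb the products into their neighbors. We are left with at most $33t$ elementary tangles, adjacent along a tree of degree at most $4$. Identify each cutting sphere with a standard sphere, so that the marking is the equator and the points of $K$ are standard points on it. Up to isotopy there are finitely many ways to do this. By the proof of Lemma \ref{draw}, the tangles with these identifications belong to a finite list depending only on $n$.

Fix a disk on the standard sphere that contains the points in a row. In each tangle on the list, drill out arcs that connect the boundary spheres and miss $K$ and these disks, so as to leave a ball. Then push the boundary slightly inward away from the disks. The resulting balls meet only along the disks, in the pattern of the tree. Their union is a ball containing $K$, so any orientation-preserving embedding of it in $\R^3$ gives a knot of type $[K]$.

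A tree of degree at most $4$ with $m$ vertices embeds in the square grid with total edge length $O(m)$ \cite{Valiant}. Enlarge such an embedding of our tree. Put a cube at each vertex, and along each edge a tube carrying a flat row of parallel strands. Each of our balls can be mapped onto its cube so that its disks match the ends of the tubes, since two embeddings of a collection of disks in a sphere are isotopic if their orientations agree. Only finitely many tangles in a cube are needed, so an enlargement factor depending only on $n$ allows all of them to be built in the lattice. We get a lattice knot of length at most a constant, depending on $n$, times $t$. Rounding its corners completes the proof. \qed

\section{Can the exponent be lowered?}\label{Sharp}

In Theorem \ref{Tri} it cannot. Draw the $(p,1)$ torus knot as a closed braid with $p-1$ crossings in a standard solid torus $V$. We can triangulate $V$ with $O(p)$ tetrahedra so that the braid lies in the interior 1-skeleton and the triangulation of $\partial V$ does not depend on $p$. (Thicken the annular diagram, add a collar made of a fixed number of 3-cells, and subdivide barycentrically.) Fix a triangulation of $\partial V\times I$ whose two boundary triangulations are copies of this one, differing by a meridional twist. Stack $m$ copies of it on $\partial V$, and close up with a fixed solid torus. With the appropriate sign of twist, this puts the torus knot $K=T(p,pm+1)$ in a triangulation of $S^3$ with $O(p+m)$ tetrahedra. Now $w[K]\leq2p$, and $\Cr[K]=(p-1)(pm+1)$ by \cite{Murasugi}. So for all $m\geq p\geq2$, the crossing number is at least a fixed positive multiple of $t[K]\,w[K]^2$.

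For Theorem \ref{Main} we do not know the best exponent. The knots $T(p,p+1)$ have width at most $2p$, crossing number $p^2-1$, and ropelength $O(p^{3/2})$ \cite{Buck,CKS}. So the best exponent lies between $1/2$ and $2$. With exponent $2$, Theorem \ref{Main} does not replace (\ref{BS}) when one curve has both small ropelength and small total curvature. The example above shows that any improvement must use more about thick rope than the size of a triangulation. Buck and Simon \cite{BS07} proposed the exponent $1/2$ for a single curve, and it is natural to ask whether $\Cr[K]\leq C\,\Rop[K]\,w[K]^{1/2}$ for knot types.

\end{document}
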